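\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\orbit}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{The unit class and the homology of quantized proper \'etale groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
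In this article we give a short proof of the theorem of Neumaier, Pflaum,
Posthuma and Tang which identifies the Hochschild and cyclic (co)homology of a
quantized symplectic orbifold with the cohomology of its inertia orbifold.
One homotopy formula, used twice, replaces the Hochschild complex by a complex
of sheaves on the inertia orbifold. The stalks of this complex have
one-dimensional homology. We show that the unit of the algebra provides a
global generator on every sector, twisted or not, and the theorem follows.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A symplectic orbifold can be presented by a proper \'etale Lie groupoid $G$
whose objects carry an invariant symplectic form. An invariant star product
then deforms the convolution algebra of $G$ \cite{Ta}. Traces and cyclic
cocycles on the deformed algebra are the input for index theory on the
orbifold, so one wants to know its homology. This was determined by Neumaier,
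Pflaum, Posthuma and Tang \cite[Thms.~5.2, 5.9 and 5.10]{NPPT}: once $\hbar$ is
inverted, Hochschild and cyclic homology and cohomology are all given by the
cohomology of the inertia orbifold $\tilde X$. We reprove this result in its
full generality, as Theorems \ref{homology} and \ref{cohomology} below.

Locally the answer is easy to find. Near a point of a $d$-dimensional
component of $\tilde X$, Hochschild homology is a line in degree $d$. The
difficulty is to identify these lines with one another, compatibly with the
cyclic structure. In \cite{NPPT} the global answer is reached through a
noncommutative Poisson homology, a spectral sequence whose degeneration rests
on the rigidity of periodic cyclic homology, and a quantization of each sector
which is embedded into the ambient one by a theorem of Bordemann. The later
proofs of Pflaum, Posthuma and Tang \cite{PPT09,PPT10} construct a chain map to
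differential forms. Its ingredients are a Fedosov connection, a cyclic
extension of the Feigin--Felder--Shoikhet cocycle \cite{FFS}, and Fedosov's
twisted trace \cite{Fe}. Dolgushev and Etingof \cite{DE} treat the Hochschild
(co)homology of affine global quotients, also by means of Fedosov's
construction.

The proof given here needs none of these tools. Its first step is to pass to a
sheaf of cyclic modules on $\tilde X$ in which arrows of $G$ may be moved
across tensor signs. The point of doing so is that the constant function $1$ on
the space of loops, suitably weighted, becomes a global cyclic cycle. The
second step is to check that this cycle generates the local cyclic homology,
which comes down to the two identities \eqref{staircase}. No gluing of local
generators is then required. The only fact used about star products is that
they are locally equivalent to the Moyal product, and the homology of the
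undeformed groupoid algebra is not needed.

Several of the ideas are borrowed. Reduction to loops is the method of
Brylinski--Nistor \cite{BN} and Crainic \cite{Cr}. The homotopy we use is the
one familiar from Morita invariance and separable algebras
\cite[Sec.~1.2]{Lo}; its use with small supports is in the spirit of Teleman
\cite{Te} and of \cite[Secs.~3 and 6]{NPPT}. The local computation follows
Connes \cite{Co} and Brylinski \cite{Br}, and for the Weyl algebra its twisted
form is due to Alev, Farinati, Lambre and Solotar \cite{AFLS}. Closest to our
argument is the work of Nest--Tsygan \cite{NT} and Bressler--Nest--Tsygan
\cite{BNT} on manifolds. They exploit the concentration of the local homology
in one degree, and it is remarked in \cite{BNT} that the inclusion of the
constants inverts the trace density on periodic cyclic complexes. What we add is
that the unit is available on the twisted sectors too, and that it can replace
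the trace density altogether.

Section \ref{prelim} fixes the setting, Section \ref{main} computes homology,
and Section \ref{dual} deduces cohomology and the classification of traces.
The article \cite{NPPT} also computes the Hochschild cohomology of the
undeformed algebra with values in itself, and gives integral formulas for the
traces. These are separate results and are not treated here. For explicit
cocycles one should still turn to \cite{PPT09,PPT10}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
The following conventions are in force throughout.
\begin{itemize}
\item $\K=\C((\hbar))$.
\item $G$ is a Hausdorff, second countable, proper \'etale Lie groupoid over a
$2n$-dimensional manifold $M$ with an invariant symplectic form, and $X=M/G$.
We do not assume that $X$ is compact or that $G$ is effective.
\item The product $gh$ is defined when $s(g)=t(h)$. We write $G_x$ for the
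isotropy group at $x$, and $Z(\gamma)$ for the centralizer of $\gamma$ in $G_x$.
\item On any manifold, $\calE$ is the sheaf associated to
$U\mapsto C^\infty(U)((\hbar))$. A compactly supported section is a Laurent
series whose coefficients are supported in one compact set.
\item $\underline{\K}[d]$ is the constant sheaf placed in homological degree $d$.
\end{itemize}

\subsection{Orbifold cohomology}
For $k\geq 0$ consider the closed subset of loops
\[
 L_k=\{(g_0,\dots,g_k)\in G^{k+1}\mid s(g_i)=t(g_{i+1})
 \text{ for all } i\in\Z/(k+1)\}.
\]
The inertia orbifold $\tilde X$ is the quotient of $L_0$ by conjugation. Each
$\gamma\in G_x$ has a neighborhood $O\subset L_0$, identified with a
neighborhood of $x$ in the fixed point set of $\gamma$, over which the
conjugation groupoid is $Z(\gamma)\ltimes O$. The quotients $O/Z(\gamma)$ are
the charts of $\tilde X$. The connected components $\orbit$ of $\tilde X$ are
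called sectors. They are symplectic, hence oriented and of even dimension. With
the grading of \cite{NPPT},
\[
 H^{k}_{\mathrm{orb}}(X,\K)=H^k(\tilde X,\K),\qquad
 H^{2n-k}_{\mathrm{orb},c}(X,\K)=\bigoplus_\orbit H_c^{\dim\orbit-k}(\orbit,\K).
\]
Poincar\'e duality identifies the first space with the $\K$-linear dual of the
second. The second has at most countable dimension, since $\tilde X$ has a
countable triangulation.

\subsection{The quantized convolution algebra}
Let $\star$ be a $G$-invariant star product on $M$, given by bidifferential
operators, with unit $1$ and $[f,f']_\star=i\hbar\{f,f'\}+O(\hbar^2)$. Denote by
$\delta_g$ the germ of the function $1$ at $g\in G$. Every germ of $\calE$ at
$g$ has the form $f\delta_g$, with $f$ a germ at $t(g)$. Put
\[
 (f\delta_g)(f'\delta_{g'})=(f\star gf')\,\delta_{gg'}
\]
if $s(g)=t(g')$, and let the product be zero otherwise. Summing over
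factorizations of an arrow makes $A=\Gamma_c(G,\calE)$ an algebra. It is the
algebra $\mathcal A^{((\hbar))}\rtimes G$ of \cite{NPPT}. Functions on $M$ are
regarded as functions on $G$ supported on the units.

We shall use the following standard normal form.

\begin{proposition}\label{darboux}
Let a finite group act near $x\in M$, fixing $x$ and preserving $\star$. Then
there are Darboux coordinates centered at $x$ in which the action is linear, and
an invariant series $1+\hbar S_1+\cdots$ of differential operators near $x$
which carries $\star$ to the Moyal product.
\end{proposition}

This is the equivariant Darboux theorem combined with the classification of
invariant star products \cite{BBG}, applied to a ball. For a finite group it
also follows from the usual order by order construction of an equivalence, since
each step solves a linear equation whose solution can be averaged.

\subsection{Cyclic homology}
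As in \cite{NPPT}, tensor products are completed, so that the Hochschild chains
of $A$ are
\[
 C_k=\Gamma_c(G^{k+1},\calE).
\]
The faces $d_i$ multiply cyclically adjacent factors, and $b=\sum(-1)^id_i$.
At each order in $\hbar$, the operators we use are built from differential
operators, restrictions and changes of variables. It therefore suffices to
define them, and to check identities between them, on elementary tensors.

Cyclic homology is the homology of the total complex of the cyclic bicomplex,
whose columns are alternately the $b$- and the $b'$-complex. The $b'$-complex of
$A$ is acyclic: a cycle $c$ equals $b'(\chi\otimes c)$ if
$\chi\in C_c^\infty(M)$ is $1$ on a large enough set. We recall three facts from
\cite[Ch.~2]{Lo}.
\begin{enumerate}
\item If the $b'$-complexes are acyclic, a map which respects faces and cyclic
operators and is a quasi-isomorphism for $b$ is also one for cyclic homology.
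\item Under the same assumption there is an exact sequence
\begin{equation}\label{SBI}
 \cdots\to HH_k\xrightarrow{I}HC_k\xrightarrow{S}HC_{k-2}\to HH_{k-1}\to\cdots.
\end{equation}
\item For a cyclic module $D$ the $b'$-complex is acyclic. Let $\bar D$ be the
quotient of $D$ by the degenerate chains. Then $D\to\bar D$ is a
quasi-isomorphism, and the total complex of the cyclic bicomplex is naturally
quasi-isomorphic to
$\Tot_k\bar D=\bar D_k\oplus\bar D_{k-2}\oplus\cdots$ with differential $b+B$.
Here $S$ forgets the first summand, and on tensors
\[
 B(a_0\otimes\dots\otimes a_k)=\sum_{i=0}^k(-1)^{ik}\,
 1\otimes a_i\otimes\dots\otimes a_k\otimes a_0\otimes\dots\otimes a_{i-1}.
\]
\end{enumerate}
Being natural, these statements apply to sheaves as well.

\subsection{Sheaves}\label{sheaves}
We need the basic properties of c-soft sheaves on locally compact spaces
\cite[Chs.~II, III]{KS}. The sheaf $\calE$ is c-soft. The restriction of a c-soft
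sheaf to a closed subset is c-soft, and its compactly supported sections extend
with compact support. The direct image with proper supports $\mu_!$ preserves
c-softness and $\Gamma_c$, and its stalks are the compactly supported sections
over the fibers of $\mu$. Finally, $\tilde X$ has finite cohomological
dimension. Hence for any complex of c-soft sheaves on $\tilde X$, bounded or
not, $\Gamma_c$ computes the compactly supported hypercohomology, which is
invariant under quasi-isomorphisms.

\section{Homology of the quantized algebra}\label{main}

The aim of this section is to prove the following result.

\begin{theorem}[{\cite[Thms.~5.2 and 5.9]{NPPT}}]\label{homology}
There are canonical isomorphisms
\[
 HH_k(A)\cong H^{2n-k}_{\mathrm{orb},c}(X,\K),\qquad
 HC_k(A)\cong\bigoplus_{j\geq0}H^{2n+2j-k}_{\mathrm{orb},c}(X,\K).
\]
\end{theorem}

\subsection{Localization on the inertia orbifold}
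Both steps of the localization rest on one formula. Let $(u_\alpha)$ and
$(v_\alpha)$ be families of elements of $A$, or of germs, such that
$\sum_\alpha u_\alpha v_\alpha$ acts as the identity on the chains considered.
For $c=a_0\otimes\dots\otimes a_k$ and $0\le j\le k$ put
\begin{align*}
 \Theta c&=\sum v_{\alpha_k}a_0u_{\alpha_0}\otimes v_{\alpha_0}a_1u_{\alpha_1}
   \otimes\dots\otimes v_{\alpha_{k-1}}a_ku_{\alpha_k},\\
 \eta_jc&=\sum a_0u_{\alpha_0}\otimes v_{\alpha_0}a_1u_{\alpha_1}\otimes\dots
   \otimes v_{\alpha_{j-1}}a_ju_{\alpha_j}\otimes v_{\alpha_j}
   \otimes a_{j+1}\otimes\dots\otimes a_k .
\end{align*}
In both applications only finitely many terms are nonzero.

\begin{lemma}\label{insertion}
The operator $\eta=\sum_j(-1)^j\eta_j$ satisfies $b\eta+\eta b=\id-\Theta$.
\end{lemma}

\begin{proof}
Using $\sum u_\alpha v_\alpha=1$ one reads off
\[
 d_i\eta_j=\eta_{j-1}d_i\ \ (i<j),\qquad
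 d_j\eta_j=d_j\eta_{j-1}\ \ (j\geq1),\qquad
 d_i\eta_j=\eta_jd_{i-1}\ \ (i>j+1).
\]
So all terms of $b\eta+\eta b$ cancel except $d_0\eta_0=\id$ and
$-d_{k+1}\eta_k=-\Theta$.
\end{proof}

\noindent\textbf{Step I.} \textit{Reduction to loops.}
Let $\mu:L_k\to\tilde X$ send a loop to the class of $g_0\cdots g_k$, and put
$\calP_k=\mu_!(\calE|_{L_k})$, where $\calE$ is the sheaf on $G^{k+1}$. This is a
c-soft sheaf on $\tilde X$. The orbits of $G$ are discrete, hence so are the
fibers of $\mu$, and
\[
 \calP_{k,\xi}=\bigoplus_{\mathbf g\in\mu^{-1}(\xi)}\calE_{\mathbf g}
 \qquad(\xi\in\tilde X).
\]
Multiplying adjacent arrows, rotating a loop and inserting a unit are local
homeomorphisms between the spaces $L_k$ which commute with $\mu$. The
corresponding operations on germs make $\calP$ a sheaf of cyclic modules.
Taking germs along $L_k$ gives a surjection
$C_k\to\Gamma_c(\tilde X,\calP_k)$ which respects faces and cyclic operators.

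\begin{proposition}\label{loops}
The map $C\to\Gamma_c(\tilde X,\calP)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Its kernel $N$ consists of the chains whose support misses the loops. Let
$c\in N_k$ be a cycle, and fix a metric on $M$. By compactness there is an
$\varepsilon>0$ such that $\max_i\operatorname{dist}(s(g_i),t(g_{i+1}))>\varepsilon$
on $\supp c$. Choose a locally finite partition of unity $(u_\alpha)$ on $M$, and
functions $v_\alpha\in C_c^\infty(M)$ which equal $1$ near $\supp u_\alpha$ and
have supports of diameter less than $\varepsilon$. Then
$u_\alpha\star v_\alpha=u_\alpha$, so Lemma \ref{insertion} applies.

The support of $\Theta c$ lies in $\supp c$, and on it all the above distances
are less than $\varepsilon$. Hence $\Theta c=0$ and $c=b\eta c$. A point of
$\supp\eta c$ arises from a point of $\supp c$ by inserting a unit, so it is not
a loop. Thus $\eta c\in N_{k+1}$, and $N$ is acyclic.
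\end{proof}

\noindent\textbf{Step II.} \textit{Passage to coinvariants.}
Given $\mathbf g\in L_k$ and arrows $h_0,\dots,h_k$ with $t(h_i)=s(g_i)$, we call
the map
\begin{equation}\label{gauge}
 a_0\otimes\dots\otimes a_k\longmapsto
 \delta_{h_k^{-1}}a_0\delta_{h_0}\otimes\delta_{h_0^{-1}}a_1\delta_{h_1}
 \otimes\dots\otimes\delta_{h_{k-1}^{-1}}a_k\delta_{h_k}
\end{equation}
on $\calE_{\mathbf g}$ a gauge transformation. It is the transport of germs along
the local diffeomorphism of $G^{k+1}$ defined by bisections through the $h_i$.
The differences between germs and their gauge transforms span a subspace of each
$\calP_{k,\xi}$. Since the bisections also define gauge transformations at all
nearby loops, these subspaces are the stalks of a subsheaf. Let $\calD_k$ be the
quotient sheaf. In $\calD$, a factor $\delta_h$ may be moved across any tensor
sign, cyclically. Faces, degeneracies and rotations respect this rule, so $\calD$
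is again a sheaf of cyclic modules.

\begin{proposition}\label{coinv}
The projection $\rho:\calP\to\calD$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Consider the stalk at the class $\xi$ of $\gamma\in G_x$. Let $h$ run through the
arrows with source $x$, and put $u_h=|G_x|^{-1}\delta_h$ and
$v_h=\delta_{h^{-1}}$. There are $|G_x|$ arrows from $x$ to each point $y$ of its
orbit. So $\sum u_hv_h=\sum_y\delta_{1_y}$, which acts as the identity, and
Lemma \ref{insertion} applies to $\calP_\xi$.

Now $\Theta c$ is the average of the gauge transforms \eqref{gauge} of $c$ for
which all $h_i$ have source $x$. Hence $\rho\Theta=\rho$, and $\Theta$ takes the
same value on gauge equivalent germs. It follows that $\Theta=\sigma\rho$ for a
chain map $\sigma:\calD_\xi\to\calP_\xi$, and that $\rho\sigma=\id$. Since
$\sigma\rho$ is homotopic to the identity, $\rho$ is a homotopy equivalence on
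the stalk.
\end{proof}

Together with Section \ref{sheaves}, the two propositions give the following.

\begin{corollary}\label{hyper}
The groups $HH_k(A)$ and $HC_k(A)$ are the compactly supported hypercohomology
groups of $\tilde X$, in degree $-k$, with coefficients in $(\bar\calD,b)$ and in
$(\Tot\bar\calD,b+B)$, respectively.
\end{corollary}

\subsection{The local homology}
Fix $\gamma\in G_x$, with class $\xi\in\tilde X$, and write $Z=Z(\gamma)$.

\medskip
\noindent\textbf{Step III.} \textit{Computation of the stalk.}
Every loop in $\mu^{-1}(\xi)$ is gauge equivalent to $(\gamma,1_x,\dots,1_x)$,
and the stabilizer of this loop is $Z$, embedded diagonally. Therefore
\begin{equation}\label{stalk}
 \bar\calD_\xi=\Big(\varinjlim_U\,\bar T(U)[\hbar^{-1}]\Big)_Z ,
 \qquad T_k(U)=C^\infty(U^{k+1})[[\hbar]],
\end{equation}
where $U$ runs through small invariant neighborhoods of $x$. We write the
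elements of $T_k(U)$ as $f_0\delta_\gamma\otimes f_1\otimes\dots\otimes f_k$, so
that $d_0$ produces $f_0\star\gamma f_1$ and $d_k$ produces $f_k\star f_0$.

By Proposition \ref{darboux} we may assume that $x$ is the origin of a symplectic
representation $V$ of $Z$ and that $\star$ is the Moyal product. Decompose $V$
into the symplectically orthogonal subspaces $V^\gamma$ and $W=(1-\gamma)V$, and
take $U=U'\times U''$, a product of invariant balls in $V^\gamma$ and $W$.
Functions on $U'$ are regarded as functions on $U$. Let $d=2m$ be the dimension
of $V^\gamma$, and let $E$ be the space of linear functions on $V^\gamma$, with
Darboux basis $p_1,q_1,\dots,p_m,q_m$. Put
$\varpi=\sum_ap_a\wedge q_a\in\Lambda^2E$, and define
\begin{gather*}
 \epsilon:C^\infty(U')[[\hbar]]\otimes\Lambda^kE\longrightarrow\bar T_k(U),\\
 f\otimes y_1\wedge\dots\wedge y_k\longmapsto
 \sum_{\tau\in S_k}\operatorname{sgn}(\tau)\,
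 f\delta_\gamma\otimes y_{\tau(1)}\otimes\dots\otimes y_{\tau(k)}.
\end{gather*}
For $y\in E$ one has $\gamma y=y$ and $[f,y]_\star=i\hbar\{f,y\}$. In
$b\epsilon$ the two outer faces combine to these commutators. The inner faces
combine to the constants $[y_i,y_j]_\star$, which give degenerate chains. Hence
\begin{equation}\label{koszul}
 b\epsilon=\epsilon\partial,\qquad
 \partial=i\hbar\sum_a\Big(\frac{\partial}{\partial p_a}\otimes\iota_{q_a}
 -\frac{\partial}{\partial q_a}\otimes\iota_{p_a}\Big),
\end{equation}
where $\iota_y$ is the odd derivation of $\Lambda E$ which sends the basis vector
$y$ to $1$ and the other basis vectors to $0$. We put
$w_j=\epsilon(1\otimes\varpi^j)$.

\begin{proposition}\label{local}
The homology of $(\bar\calD_\xi,b)$ is one-dimensional over $\K$. It lies in
degree $d$ and is spanned by $w_m$.
\end{proposition}

\begin{proof}
We first show that $\epsilon$ is a quasi-isomorphism modulo $\hbar$. This is the
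twisted Hochschild--Kostant--Rosenberg theorem (cf.~\cite{Co,BN}), and we recall
the argument. The bar complex $C^\infty(U^{\bullet+2})$ and the Koszul complex
$C^\infty(U\times U)\otimes\Lambda V^*$ of the functions $y\otimes1-1\otimes y$
are resolutions of the commutative algebra $C^\infty(U)$ by topologically free
bimodules. Both have continuous linear contractions, the second by integration
along segments in the convex set $U$. Antisymmetrization is a map from the second
to the first, and is thus a homotopy equivalence of complexes of bimodules. After
tensoring with $C^\infty(U)\delta_\gamma$ it becomes a quasi-isomorphism
\[
 C^\infty(U)\otimes\Lambda V^*\longrightarrow\bar T(U)/\hbar,
\]
where on the left we have the Koszul complex of the functions $\gamma y-y$. These
vanish for $y\in E$, and for $y$ in a basis of $W^*$ they form linear coordinates
on $W$. Hence the inclusion of $C^\infty(U')\otimes\Lambda E$, with zero
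differential, is a quasi-isomorphism, as claimed.

The terms of the cone of $\epsilon$ have the form $F[[\hbar]]$, and the cone is
acyclic modulo $\hbar$. So each cycle is a boundary plus $\hbar$ times a cycle.
Iterating this shows that the cone is acyclic.

Now invert $\hbar$. Let $dp_a$ act on $\Lambda E$ as $\iota_{q_a}$ and $dq_a$ as
$-\iota_{p_a}$. Applying forms to $\varpi^m$ identifies the $r$-forms on $U'$
with $C^\infty(U')\otimes\Lambda^{d-r}E$, and the exterior derivative with
$\partial/i\hbar$. By the Poincar\'e lemma, the homology of
$\bar T(U)[\hbar^{-1}]$ is therefore $\K w_m$. The generator $w_m$ is
$Z$-invariant and compatible with shrinking $U$. Since direct limits and
$Z$-coinvariants are exact, the claim follows from \eqref{stalk}.
\end{proof}

\subsection{The unit class}
It remains to find a generator which does not depend on coordinates.

\medskip
\noindent\textbf{Step IV.} \textit{A global generator.}

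\begin{lemma}\label{unit}
The germs $|Z(\gamma)|^{-1}\delta_\gamma\in\calD_{0,[\gamma]}$ form a global
section $\one$ of $\calD_0$, and $B\one=0$ in $\bar\calD_1$.
\end{lemma}

\begin{proof}
Conjugate loops give the same germ. Consider a chart $O/Z(\gamma)$. As
$O\to O/Z(\gamma)$ is proper, the constant $|Z(\gamma)|^{-1}$ along $O$, extended
by zero, is a section of $\calP_0$ over the chart. For $\gamma'\in O$, its germ
at $[\gamma']$ is a sum over the $Z(\gamma)$-orbit of $\gamma'$. This sum has
$|Z(\gamma)|/|Z(\gamma')|$ terms, each gauge equivalent to
$|Z(\gamma)|^{-1}\delta_{\gamma'}$. So the given germs come locally from a
section. Finally, $B\delta_\gamma=1\otimes\delta_\gamma=\delta_\gamma\otimes1$ in
$\calD$, which is degenerate.
\end{proof}

For even $k$ we thus obtain a global cycle $\one_k=(0,\dots,0,\one)$ in
$\Tot_k\bar\calD$, and $S\one_{k+2}=\one_k$.

\begin{proposition}\label{generator}
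Over a sector of dimension $d$, the cycles $\one_{d+2j}$ define a
quasi-isomorphism
\[
 \bigoplus_{j\geq0}\underline{\K}[d+2j]\longrightarrow(\Tot\bar\calD,b+B).
\]
Moreover, $I$ is an isomorphism from the $d$-th homology sheaf of $\bar\calD$ to
that of $\Tot\bar\calD$.
\end{proposition}

\begin{proof}
We work in the stalk at $\xi$, with the notation of Step III. By Proposition
\ref{local} and \eqref{SBI}, the group $HC_k$ vanishes unless $k=d+2j$ with
$j\ge0$, the map $I:HH_d\to HC_d$ is an isomorphism, and so is
$S:HC_{k+2}\to HC_k$ for $k\geq d$. It is therefore enough to prove that $\one_d$
is not a boundary.

For $0\leq j<m$ put
$z_j=\epsilon\big(\sum_ap_a\otimes q_a\wedge\varpi^j\big)\in\bar\calD_{2j+1,\xi}$.
Then
\begin{equation}\label{staircase}
 bz_j=i\hbar\,(m-j)\,w_j,\qquad Bz_j=w_{j+1}.
\end{equation}
The first identity follows from \eqref{koszul}, because
\[
 \sum_a\iota_{q_a}(q_a\wedge\varpi^j)
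 =m\,\varpi^j-\sum_aq_a\wedge\iota_{q_a}\varpi^j=(m-j)\,\varpi^j.
\]
For the second, note that $\delta_\gamma$ commutes with $E$, so that in $\calD$
it can be moved to the first factor of every term of $Bz_j$. The signed cyclic
sum in $B$ then completes the antisymmetrization over $2j+1$ entries to the one
over all $2j+2$ entries. The result is
$\epsilon(1\otimes\sum_ap_a\wedge q_a\wedge\varpi^j)=w_{j+1}$.

Regard the $w_j$ as elements of $\Tot_d$ and the $z_j$ as elements of
$\Tot_{d+1}$. By \eqref{staircase}, $w_{j+1}$ is homologous to
$-i\hbar(m-j)w_j$. Since $w_0=|Z|\,\one_d$, we get
\[
 I[w_m]=(-i\hbar)^m\,m!\,|Z|\,[\one_d]\qquad\text{in } HC_d .
\]
The left hand side is nonzero by Proposition \ref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homology}]
Compactly supported hypercohomology is the direct sum of the contributions of the
sectors. Let $\orbit$ be a sector of dimension $d$. By Corollary \ref{hyper} and
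Proposition \ref{generator}, it contributes
$\bigoplus_{j\ge0}H_c^{d+2j-k}(\orbit,\K)$ to $HC_k(A)$. By Propositions
\ref{local} and \ref{generator}, the only homology sheaf of $\bar\calD$ over
$\orbit$ lies in degree $d$ and is constant, with the generator $I^{-1}[\one_d]$.
Truncating in degree $d$ shows that $\bar\calD$ is quasi-isomorphic to
$\underline{\K}[d]$. So $\orbit$ contributes $H_c^{d-k}(\orbit,\K)$ to $HH_k(A)$.
\end{proof}

\section{Cohomology and traces}\label{dual}

\subsection{Continuous cochains}
Choose compact sets $Q_1\subset Q_2\subset\cdots$ whose interiors cover $M$. Let
$C_k^{(N)}\subset C_k$ consist of the series which start at $\hbar^{-N}$ and are
supported in $(s^{-1}Q_N\cap t^{-1}Q_N)^{k+1}$, a compact set by properness. With
the topology of coefficientwise $C^\infty$-convergence, the $C^{(N)}$ are
subcomplexes of Fr\'echet spaces. Each is a closed subspace of the next, and
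their union is $C$.

A continuous cochain is a $\K$-linear map $\phi:C_k\to\K$ whose coefficients are
continuous on every $C_k^{(N)}$. Taking the coefficient of $\hbar^{-1}$
identifies continuous cochains with the elements $\lambda$ of
$C_k'=\varprojlim_N(C_k^{(N)})'$, where the prime denotes the continuous dual
over $\C$. The inverse is $\phi(c)=\sum_j\lambda(\hbar^{-j-1}c)\,\hbar^j$. This is
a Laurent series, because on each $C_k^{(N)}$ the functional $\lambda$ involves
only finitely many powers of $\hbar$. The groups $HH^\bullet(A)$ and
$HC^\bullet(A)$ are defined by these cochains.

To pass from homology to cohomology we use a standard kind of argument from the
theory of LF-spaces.

\begin{lemma}\label{LF}
Let $(F,b)$ be an acyclic complex which is the union of an increasing sequence of
subcomplexes $F^{(N)}$ of Fr\'echet spaces, each a closed subspace of the next.
Then $F'=\varprojlim_N(F^{(N)})'$ is acyclic.
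\end{lemma}

\begin{proof}
Let $Y_k^{(N)}$ be the space of $k$-cycles in $F^{(N)}$, and fix $k$ and $N$. The
Fr\'echet space $Y_{k-1}^{(N)}$ is the union over $R\ge N$ of the images under $b$
of the Fr\'echet spaces $P_R=F_k^{(R)}\cap b^{-1}Y_{k-1}^{(N)}$. By Baire's
theorem one of these images is nonmeager. For that $R$, the map
$b:P_R\to Y^{(N)}_{k-1}$ is onto and open by the open mapping theorem. In the
same way we find $R'\geq R$ with $Y_k^{(R)}\subset bF_{k+1}^{(R')}$.

A continuous $k$-cocycle $\lambda$ on $F^{(R')}$ vanishes on $Y_k^{(R)}$. Hence on
$P_R$ it equals $\psi\circ b$ for a continuous functional $\psi$ on
$Y_{k-1}^{(N)}$. Extend $\psi$ to $F_{k-1}^{(N)}$ by Hahn--Banach. Since
$F_k^{(N)}\subset P_R$, the restriction of $\lambda$ to $F^{(N)}$ is a coboundary.

Thus the maps $H^k((F^{(R')})')\to H^k((F^{(N)})')$ vanish for $R'$ large, so
$\varprojlim$ and $\varprojlim^1$ of these groups are zero. The restriction maps
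between the complexes $(F^{(N)})'$ are onto, again by Hahn--Banach. Milnor's exact
sequence \cite[Thm.~3.5.8]{We} now gives $H^k(F')=0$.
\end{proof}

\begin{theorem}[{\cite[Thm.~5.10]{NPPT}}]\label{cohomology}
There are canonical isomorphisms
\[
 HH^k(A)\cong H^k_{\mathrm{orb}}(X,\K),\qquad
 HC^k(A)\cong\bigoplus_{j\geq0}H^{k-2j}_{\mathrm{orb}}(X,\K).
\]
Under these and the isomorphisms of Theorem \ref{homology}, the evaluation of
cocycles on cycles becomes the Poincar\'e pairing of $\tilde X$.
\end{theorem}

\begin{proof}
By Theorem \ref{homology}, the homology of $C$ has an at most countable basis over
$\K$. Represent it by cycles $c_1,c_2,\dots$, and let $H$ be their span. Then
$H\to C$ is a quasi-isomorphism. The space $H$ is the union of the Fr\'echet spaces
$\bigoplus_{i\leq N}\hbar^{-N}\C[[\hbar]]\,c_i$, each of which maps continuously
into some $C^{(R)}$. After passing to a subsequence of the $C^{(R)}$, Lemma
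\ref{LF} applies to the cone of $H\to C$. So $C'\to H'$ is a quasi-isomorphism.
Taking the coefficient of $\hbar^{-1}$ identifies $\Hom_\K(H,\K)$ with $H'$.
Hence evaluation is an isomorphism
\[
 HH^k(A)\cong\Hom_\K(HH_k(A),\K).
\]
The total complex of the cyclic bicomplex is in each degree a finite sum of spaces
$C_i$, so the same argument gives $HC^k(A)\cong\Hom_\K(HC_k(A),\K)$. Theorem
\ref{homology} and Poincar\'e duality now yield both isomorphisms, with the
stated pairing.
\end{proof}

\subsection{Traces}
The continuous traces $A\to\K$ are the cyclic cocycles of degree zero. Theorem
\ref{cohomology} therefore classifies them.

\begin{corollary}
The space of continuous $\K$-linear traces on $A$ is canonically isomorphic to the
space of locally constant functions $\tilde X\to\K$.
\end{corollary}

\begin{example}
Let a finite group $\Gamma$ act linearly on a symplectic vector space $V$, and let
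$G=\Gamma\ltimes V$. There is one sector $V^\gamma/Z(\gamma)$ for each conjugacy
class of $\Gamma$, and its compactly supported cohomology is a line in top degree.
Hence $HH_\bullet(A)$ is concentrated in degree zero. Its dimension, like that of
the space of traces, is the number of conjugacy classes.
\end{example}

\begin{thebibliography}{PPT10}

\bibitem[AFLS]{AFLS} J.~Alev, M.~Farinati, T.~Lambre and A.~Solotar,
\emph{Homologie des invariants d'une alg\`ebre de Weyl sous l'action d'un groupe
fini}, J. Algebra \textbf{232} (2000), 564--577.

\bibitem[BBG]{BBG} M.~Bertelson, P.~Bieliavsky and S.~Gutt,
\emph{Parametrizing equivalence classes of invariant star products},
Lett. Math. Phys. \textbf{46} (1998), 339--345.

\bibitem[BNT]{BNT} P.~Bressler, R.~Nest and B.~Tsygan,
\emph{Riemann--Roch theorems via deformation quantization},
arXiv:alg-geom/9705014; detailed version, part I, arXiv:math/9904121.

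\bibitem[Br]{Br} J.-L.~Brylinski,
\emph{A differential complex for Poisson manifolds},
J. Differential Geom. \textbf{28} (1988), 93--114.

\bibitem[BN]{BN} J.-L.~Brylinski and V.~Nistor,
\emph{Cyclic cohomology of \'etale groupoids},
$K$-Theory \textbf{8} (1994), 341--365.

\bibitem[Co]{Co} A.~Connes,
\emph{Non-commutative differential geometry},
Publ. Math. IH\'ES \textbf{62} (1985), 41--144.

\bibitem[Cr]{Cr} M.~Crainic,
\emph{Cyclic cohomology of \'etale groupoids: the general case},
$K$-Theory \textbf{17} (1999), 319--362.

\bibitem[DE]{DE} V.~Dolgushev and P.~Etingof,
\emph{Hochschild cohomology of quantized symplectic orbifolds and the Chen--Ruan
cohomology}, Int. Math. Res. Not. (2005), 1657--1688.

\bibitem[Fe]{Fe} B.~Fedosov,
\emph{On $G$-trace and $G$-index in deformation quantization},
Lett. Math. Phys. \textbf{52} (2000), 29--49.

\bibitem[FFS]{FFS} B.~Feigin, G.~Felder and B.~Shoikhet,
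\emph{Hochschild cohomology of the Weyl algebra and traces in deformation
quantization}, Duke Math. J. \textbf{127} (2005), 487--517.

\bibitem[KS]{KS} M.~Kashiwara and P.~Schapira,
\emph{Sheaves on Manifolds}, Springer, 1990.

\bibitem[Lo]{Lo} J.-L.~Loday,
\emph{Cyclic Homology}, 2nd ed., Springer, 1998.

\bibitem[NT]{NT} R.~Nest and B.~Tsygan,
\emph{Algebraic index theorem},
Comm. Math. Phys. \textbf{172} (1995), 223--262.

\bibitem[NPPT]{NPPT} N.~Neumaier, M.~J.~Pflaum, H.~B.~Posthuma and X.~Tang,
\emph{Homology of formal deformations of proper \'etale Lie groupoids},
J. Reine Angew. Math. \textbf{593} (2006), 117--168.
Numbering as in arXiv:math/0412462.

\bibitem[PPT09]{PPT09} M.~J.~Pflaum, H.~Posthuma and X.~Tang,
\emph{On the algebraic index for riemannian \'etale groupoids},
Lett. Math. Phys. \textbf{90} (2009), 287--310; arXiv:0812.3975.

\bibitem[PPT10]{PPT10} M.~J.~Pflaum, H.~Posthuma and X.~Tang,
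\emph{Cyclic cocycles on deformation quantizations and higher index theorems},
Adv. Math. \textbf{223} (2010), 1958--2021; arXiv:0805.1411.

\bibitem[Ta]{Ta} X.~Tang,
\emph{Deformation quantization of pseudo-symplectic (Poisson) groupoids},
Geom. Funct. Anal. \textbf{16} (2006), 731--766.

\bibitem[Te]{Te} N.~Teleman,
\emph{Microlocalisation de l'homologie de Hochschild},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{326} (1998), 1261--1264.

\bibitem[We]{We} C.~Weibel,
\emph{An Introduction to Homological Algebra},
Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
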